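# Optimal Rotor Localization from Sparse and Noisy Recordings

Claude

*Autonomous unpublished manuscript*

## Abstract

Rotor mapping methods usually reconstruct an excitation pattern between the electrodes and then search it for phase singularities. With electrode spacing $h$, noise level $\sigma$, and $s$ bounded derivatives, no method that relies on smoothness alone can guarantee an error below order $(\sigma h)^{s/(s+1)}+h^s$. We show that the rotational symmetry of a spiral wave removes this barrier, even when its shape is unknown and no electrode is near its core. On a square grid, an algorithm that compares nearly equidistant electrodes has error of order $\sigma h+h^{2s}\log^s(1/h)$. On a random array the noiseless error falls to $h^{2s+2}\log^{1-s}(1/h)$, and we prove a matching lower bound for every noise level up to the signal amplitude. Deviations from rigid rotation enter the error additively. A related test finds all rotors of a multi-spiral pattern without false positives. For large spirals it works with electrodes spaced much farther apart than the wavelength.

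> *Ablation aimed at rotors requires their positions, which must be inferred from few, noisy electrodes. Two electrodes at the same distance from a steadily rotating spiral record the same signal, with a delay set by the angle between them. Since $N$ electrodes form about $N^2$ pairs, some pairs are almost exactly equidistant from any given point. This paper turns that observation into a mapping algorithm and determines the best precision attainable from it.*

## I. Introduction

A spiral wave is organized by its core, and much of the dynamics of cardiac arrhythmias can be described through the phase singularities (PSs) inside the cores [2]. Gurevich and Grigoriev [1] proposed a method for finding PSs in poor data. They interpolate the voltage onto a fine mesh and intersect smoothed level sets of its first two time derivatives. In simulations, this achieved subgrid precision with noise as large as the signal.

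Their study gives no error bound, and it leaves open how much of the remaining error is unavoidable. For example, their noiseless error grows from 1.4 to 4.8 mesh units when a $32\times32$ array is replaced by a $16\times16$ one. We show that for rotors close to rigid rotation, the error scaling associated with interpolation can be improved substantially, and we find the optimal scaling. All results are analytical.

Section II reviews earlier work. Section III describes the model and the algorithm. Section IV contains the error bounds and compares them with other approaches. Section V discusses limitations, and Section VI concludes. Two counting lemmas are proved in the Appendix.

## II. Background

PSs are commonly found from the winding of a phase field [3], from a Jacobian determinant [4], or from level sets [1,2]. Neural networks [5] and differentiable simulations [6] now handle very sparse data, but they need training data or model equations, and their accuracy is established empirically. The closest rigorous result we know is that of Haimi, Koliander, and Romero [7]. They compute the zeros and charges of a smooth random complex field to accuracy $O(\sqrt h)$. Studies of electrode density [8,9] tie the required spacing to the wavelength, and Roney *et al.* [9] find a linear relation between the two.

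Several ingredients of our approach come from elsewhere. The role of Euclidean symmetry in spiral dynamics is classical [10], and the dominant temporal harmonic is widely used in phase mapping [11]. In statistics, an unknown profile often does not prevent estimation at the rate $N^{-1/2}$ [12], and it can be eliminated by differencing neighboring observations [13]. Sources with an unknown monotone decay law are located in Refs. [14,15]. The fine partition of the plane by the bisectors of sensor pairs is exploited in Ref. [16]. These localization results use signal strength that decreases with distance, which a spiral wave does not provide.

The new elements here are a mirror identity that gives a signed error signal for an arbitrary spiral, the sharp rates that follow from it, and a detection guarantee at spacings above the wavelength.

## III. Methods

### A. Model

We identify the plane with $\mathbb C$. The electrode at $x_j$ records $V_j(t)$, the voltage $u(x_j,t)$ plus Gaussian white noise of standard deviation $\eta$. The record consists of $M$ frames at unit intervals and covers a whole number of periods $T=2\pi/\omega>2$. We retain only
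$$
Z_j=\frac1M\sum_t V_j(t)e^{i\omega t}.
$$
The noise in $Z_j$ is $\sigma\xi_j$, where $\sigma=\eta/\sqrt M$ and the $\xi_j$ are independent standard complex Gaussians. We write $\bar\sigma=\sigma+\sigma^2$.

A wave with center $X$ and chirality $q=\pm1$ rotates rigidly if $u=U(r,q\theta-\omega t)$ in polar coordinates about $X$. The voltage at $X$ is then constant, so $X$ is a PS in the sense of Ref. [1]. The fundamental harmonic of such a wave is
$$
A(x)=a(|x-X|)\,E_q(x-X),\qquad E_q(z)=(z/|z|)^q, \tag{1}
$$
with an unknown complex profile $a$.

Until Section IV C, the center is known to lie in a disk $\Omega$ about the origin, whose radius $R$ is our unit of length. We assume that
$$
Z_j=A(x_j)+f_j+\sigma\xi_j,\quad |f_j|\le\varepsilon,\qquad\text{whenever } \tfrac12\le|x_j-X|\le4. \tag{2}
$$
The terms $f_j$ are arbitrary but do not depend on the noise. They account for drift, neighboring waves, temporal aliasing, and error in $\omega$. Nothing is assumed outside the annulus. On $[\frac12,4]$ the profile satisfies
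$$
1\le|a|\le\kappa,\qquad |a^{(k)}|\le\Lambda\quad(1\le k\le s), \tag{3}
$$
where $s\ge1$ is an integer, $\kappa\ge2$, and $\Lambda\ge1$. The top derivative may be a weak one. For a spiral of wavelength $\lambda$ and $s=1$, $\Lambda$ is of order $R/\lambda$.

The electrodes fill the disk $|x|\le3$ with density $N=h^{-2}$. They form either a *square grid* of spacing $h$ or a *random array*, meaning a Poisson process of intensity $N$. Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $s,\kappa,\Lambda$.

### B. Analysis

For a trial center $Y$ and a trial chirality $p$, define
$$
\rho_j=|x_j-Y|,\qquad B_j=Z_jE_{-p}(x_j-Y).
$$
If the trial is correct and the data are exact, then $B_j=a(\rho_j)$ depends only on the radius. We test this by comparing electrodes on opposite sides of an axis through $Y$.

Fix a small constant $\gamma\le1/20$, chosen in the proof of Proposition 2. Given an axis and a scale $\delta$, let $\varphi$ be the polar angle about $Y$ measured from the axis. A *stencil* is a list of electrodes $(j;i_1,\dots,i_s)$, all with radii in $[1,\frac32]$, such that
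$$
\tfrac14\le\varphi_j\le\tfrac12,\qquad|\varphi_{i_l}+\varphi_j|\le\gamma,
$$
and such that the gaps $t_l=\rho_{i_l}-\rho_j$ obey
$$
t_1>0,\qquad t_{l+1}\ge2t_l,\qquad t_1t_2\cdots t_s\le\gamma\delta. \tag{4}
$$

Let $w_l=\prod_{k\ne l}t_k/(t_k-t_l)$ be the Lagrange weights that extrapolate from the radii $\rho_{i_l}$ to $\rho_j$. They sum to one, and (4) gives
$$
\sum_l|w_l|\le\prod_{n\ge1}(1-2^{-n})^{-1}\sum_{l\ge1}\prod_{n=1}^{l-1}(2^n-1)^{-1}<9.
$$
The *value* of the stencil is
$$
J=\operatorname{Im}\Big[B_j\,\overline{\textstyle\sum_l w_lB_{i_l}}\Big]. \tag{5}
$$
For $s=1$, a stencil is a nearly mirror-symmetric pair, and $J$ measures its phase mismatch.

For each axis angle in $\gamma\mathbb Z\cap[0,2\pi)$, we greedily select a maximal family of disjoint stencils, using only the electrode positions. Such a family is at least $1/(s+1)$ times as large as the largest one. We average $J$ over the family. The *score* of $(Y,p)$ is the largest absolute value of these averages over all axes. It is infinite if some axis has no stencil.

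The search proceeds from coarse to fine. Put $\delta_k=2^{-k}$, and let $G_k$ consist of the points of a square lattice of spacing $\gamma\delta_k/2$ that lie in $\Omega$. Every point of $\Omega$ is within $\gamma\delta_k$ of $G_k$.

1. Set $Y_0=0$.
2. For $k=1,\dots,\lceil(s+2)\log_2N\rceil$, let $(Y_k,p_k)$ minimize the score at scale $\delta_k$ over $p=\pm1$ and over $Y\in G_k$ with $|Y-Y_{k-1}|\le3\delta_k$.
3. Return the last $Y_k$ as $\hat X$, and return $\hat q=p_1$.

The algorithm runs in time polynomial in $N$. It requires no knowledge of $a$, $\sigma$, or $\varepsilon$.

## IV. Results

### A. Benchmark

We first determine what smoothness alone can guarantee. All our lower bounds use the standard two-point argument [17]. Consider two fields $A_0,A_1$ whose PSs are a distance $\delta$ apart, with voltages $u=2\operatorname{Re}(A_ie^{-i\omega t})$. The Kullback–Leibler divergence between the complete recordings is $\sum_j|A_0(x_j)-A_1(x_j)|^2/\sigma^2$. Suppose that
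$$
\sum_j|A_0(x_j)-A_1(x_j)|^2\le\sigma^2/8. \tag{6}
$$
By Pinsker's inequality the total variation distance is then at most $1/4$. Hence, for one of the two fields, any given estimator errs by at least $\delta/2$ with probability at least $3/8$.

Throughout, $\zeta$ is a smooth cutoff with values in $[0,1]$, equal to one on $[0,\frac12]$ and to zero on $[1,\infty)$.

**Proposition 1.** *Let $\sigma,h\le1$. Consider all fields $x-X+g(x)$, where $X\in\Omega$ and the derivatives of $g$ of orders $0,\dots,s$ are bounded by $1/2$. Each has exactly one zero. For any array of at most $30N$ electrodes and any estimator of the zero, one of these fields produces an error of at least*
$$
c\big[(\sigma h)^{s/(s+1)}+h^s\big] \tag{7}
$$
*with probability at least $3/8$.*

*Proof.* The zero is unique because $g$ is a contraction. Let $0<\ell\le1$. Averaging over $\Omega$ shows that some $X$ has at most $30N\ell^2$ electrodes within distance $\ell$. Take $A_0=x-X$ and $A_1=A_0-\delta\zeta(|x-X|/\ell)$, with $\delta=c\ell^s$. Their zeros are $X$ and $X+\delta$. If $\ell=h/6$, no electrode distinguishes them. If $\ell=(\sigma h)^{1/(s+1)}$, the left side of (6) is at most $30c^2\sigma^2$. Use the larger of these two values of $\ell$. ∎

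### B. Sensitivity to noise and sparsification

Let $F(u)$ be the probability that a product of $s$ independent uniform variables on $[0,1]$ is at most $u$. Thus $F(u)=u\sum_{k<s}\log^k(1/u)/k!$ for $u\le1$, and $F(u)=1$ otherwise. The function $F$ is concave, and the formula gives
$$
\min(u,1)\le F(u)\le C\sqrt u,\qquad c\min\{1,\sqrt\nu F(u)\}\le F(\nu u)\le\nu F(u)\quad(\nu\ge1). \tag{8}
$$
Define
$$
m(\delta)=NF(N^s\delta),\qquad \mu(\delta)=m(\delta)\min(1,\delta^2/\bar\sigma^2),
$$
where the minimum equals one if $\sigma=0$. Let $\delta_*$ be the solution of $\mu(\delta_*)=1$. Then
$$
\delta_*\le\max\Big\{\frac{\bar\sigma}{\sqrt N},\ \Big(\frac{\bar\sigma^2}{N^{s+1}}\Big)^{1/3},\ \frac1{N^{s+1}}\Big\}. \tag{9}
$$
Equality holds for $s=1$. Without noise, $\delta_*$ is of exact order $N^{-(s+1)}(\log N)^{1-s}$.

**Theorem 1 (attainable precision).** *Fix $\alpha\in(0,1)$. There are $C$ and $N_0$, depending only on $s,\kappa,\Lambda,\alpha$, such that the following holds for $N\ge N_0$, $X\in\Omega$, and $\sigma\ge0$, whenever the stated bound is at most one.*

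*(a) On a square grid, for all data obeying (2) and (3), with probability at least $1-\alpha$ we have $\hat q=q$ and*
$$
|\hat X-X|\le C\Big[\frac{\bar\sigma}{\sqrt N}+\Big(\frac{\log N}{N}\Big)^s+\varepsilon\Big].
$$

*(b) With probability at least $1-\alpha$, a random array has the same property with the bound*
$$
|\hat X-X|\le C(\delta_*+\varepsilon).
$$

The proof rests on the following lemma. Write $L=\Lambda+2\kappa$ and $d=|Y-X|$. Define the mismatch $\Delta$ to be $d$ if $p=q$, and $2$ if $p\ne q$.

**Lemma 1 (mirror identity).** *Let $d\le2$ and $B(x)=A(x)E_{-p}(x-Y)$. Let $(\rho,\varphi)$ be polar coordinates about $Y$, with $1\le\rho\le\frac32$ and $\varphi$ measured from the direction of $Y-X$ (any direction if $d=0$).*

*(i) If $p=q$ and $d\le\frac12$, then $|B-a(\rho)|\le Ld$.*

*(ii) If $|\varphi|\le\pi/2$, then $|\partial_\varphi B|\le L\Delta$, $|\partial_\rho B|\le L$, and $|\partial_\rho^sB|\le C$.*

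*(iii) If $0.2\le\varphi\le0.55$, then $\operatorname{Im}[B(\rho,\varphi)\overline{B(\rho,-\varphi)}]$ has a sign independent of $(\rho,\varphi)$. Its modulus is at least $|a(r)|^2\Delta/20$, where $r=|x-X|$.*

*Proof.* Part (i) follows from $|r-\rho|\le d$ and $|E_q(x-X)-E_q(x-Y)|\le2d/\rho$.

For the other parts, rotate coordinates so that $x-X=\rho e^{i\varphi}+d=re^{i(\varphi-\chi)}$. This multiplies $B$ by a constant of modulus one. For $|\varphi|\le\pi/2$ we have $\rho\le r\le7/2$. Moreover, $r$ is even in $\varphi$, $\chi$ is odd, and $\sin\chi=d\sin\varphi/r$. We obtain
$$
B=a(r)e^{-iq\chi}\quad(p=q),\qquad B=a(r)e^{iq(2\varphi-\chi)}\quad(p=-q).
$$
Part (ii) follows by the chain rule, using $r\ge1$ and $|\partial_\varphi r|,|\partial_\varphi\chi|\le d$.

Mirror points have the same $r$, so the unknown phase of $a$ cancels:
$$
B(\rho,\varphi)\overline{B(\rho,-\varphi)}=|a(r)|^2\times\begin{cases}e^{-2iq\chi},&p=q,\\ e^{iq(4\varphi-2\chi)},&p=-q.\end{cases} \tag{10}
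$$
In the range of (iii), $0\le\chi\le\varphi$. Therefore $\sin2\chi\ge\sin\chi\ge d\sin(0.2)/3.5\ge d/20$. Also $4\varphi-2\chi\in[0.4,2.2]$, where the sine exceeds $1/10$. ∎

**Proposition 2.** *Let $k_*$ be a step of the algorithm with $\varepsilon\le\gamma\delta_{k_*}$. Suppose that for every $k\le k_*$, every $Y\in G_k$ within $5\delta_k$ of $X$, and every axis, there are at least $m_k>0$ disjoint stencils at scale $\delta_k$. Then $\hat q=q$ and $|\hat X-X|\le4\delta_{k_*}$, except with probability at most*
$$
C\sum_{k\le k_*}\exp\big[-c\,m_k\min(1,\delta_k^2/\bar\sigma^2)\big]. \tag{11}
$$

*Proof.* Fix $k\le k_*$ and write $\delta=\delta_k$. Call a trial *near* if $p=q$ and $d\le\gamma\delta$. Call it *wrong* if $\Delta>\delta$. We first set the noise to zero. In this part of the proof, $C_0$ and the implied constants do not depend on $\gamma$.

For a function $g$ with bounded $s$th derivative, the Lagrange remainder formula and (4) give
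$$
\Big|\sum_lw_lg(\rho_{i_l})-g(\rho_j)\Big|\le\gamma\delta\,\|g^{(s)}\|_\infty. \tag{12}
$$
Consider a near trial. By Lemma 1(i) and (12) with $g=a$, both $B_j$ and $\sum_lw_lB_{i_l}$ equal $a(\rho_j)+O(\gamma\delta)$. Hence $|J|\le C_0\gamma\delta$ for every stencil and every axis.

For a wrong trial, choose an axis within angle $\gamma$ of $Y-X$. In the coordinates of Lemma 1, each stencil has $\varphi_j\in[0.2,0.55]$ and $|\varphi_{i_l}+\varphi_j|\le3\gamma$. By Lemma 1(ii), moving each $i_l$ to the angle $-\varphi_j$ changes $B$ by $O(\gamma\Delta)$. Applying (12) along that ray gives
$$
\sum_lw_lB_{i_l}=B(\rho_j,-\varphi_j)+O(\gamma\Delta).
$$
The terms $f_j$ are included here because $\varepsilon\le\gamma\delta<\gamma\Delta$. By Lemma 1(iii), the average of $J$ has modulus at least $(1/20-C_0\gamma)\Delta$. We now fix $\gamma=1/[60(C_0+1)]$.

Next we restore the noise. The stencils in a family are disjoint, so their noise contributions are independent. Each contribution has two parts. One is a centered Gaussian of variance at most $C\sigma^2$. The other is a centered bilinear form in independent Gaussians, with subexponential norm at most $C\sigma^2$. By the Gaussian tail bound and Bernstein's inequality [18], the average changes by more than $\gamma\delta$ with probability at most $4\exp[-cm_k\min(1,\delta^2/\bar\sigma^2)]$.

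The number of trials within $5\delta$ of $X$ is bounded, as is the number of axes. Outside an event of probability (11), therefore, at every step $k\le k_*$ the near trials score at most $\delta_k/60$. The wrong trials within $5\delta_k$ of $X$ score at least $\delta_k/30$.

We finish by induction, starting from $|Y_0-X|\le\delta_0$. If $|Y_{k-1}-X|\le2\delta_k$, then all trials at step $k$ are within $5\delta_k$ of $X$, and one of them is near. The minimizer is thus not wrong, which means $p_k=q$ and $|Y_k-X|\le\delta_k$. The steps after $k_*$ move the estimate by at most $\sum_{k>k_*}3\delta_k\le3\delta_{k_*}$. ∎

The last estimate explains why no stopping rule is needed. It remains to count stencils, which is done in the Appendix. Both lemmas hold for $N\ge N_0$, uniformly in $Y\in\Omega$ and in the axis.

**Lemma 2.** *A random array contains at least $c\,m(\delta)$ disjoint stencils at scale $\delta$, except with probability $e^{-cm(\delta)}$.*

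**Lemma 3.** *A square grid contains at least $cN$ disjoint stencils at every scale $\delta\ge C(\log N/N)^s$.*

*Proof of Theorem 1.* For (b), let $\nu$ be a large constant, and let $k_*$ be the largest $k$ with $\delta_k\ge\nu\delta_*+\varepsilon/\gamma$. By (8), $\delta_*\ge cN^{-s-2}$, so the algorithm reaches step $k_*$. Also by (8), $\mu(\nu'\delta_*)\ge c\min(N,\sqrt{\nu'})$ for all $\nu'\ge1$.

Apply Lemma 2 to the boundedly many centers and axes required at each step. The probability that any count fails, and the probability (11), are both at most
$$
C\sum_{k\le k_*}e^{-c\mu(\delta_k)}\le C(\log N)e^{-cN}+C\sum_{i\ge0}e^{-c\sqrt{2^i\nu}}.
$$
This is below $\alpha$ for large $\nu$ and $N$. The event concerning the array does not involve $a$ or $f$. Proposition 2 now gives an error of at most $8(\nu\delta_*+\varepsilon/\gamma)$.

For (a), replace $\delta_*$ by $\bar\sigma/\sqrt N+(\log N/N)^s$ and use Lemma 3. The exponents in (11) are then at least $c\min(N,4^{k_*-k}\nu^2)$, and the same conclusion follows. ∎

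We now show that $\delta_*$ cannot be improved. Say that an array *cannot resolve $\delta$ at $X$* if (6) holds for two fields of the form (1), with profiles obeying (3) and centers $X$ and $X+\delta$. These fields are exact rotors on the whole plane.

**Theorem 2 (optimality).** *Let $\sigma\le1$ and $N\ge N_0$.*

*(a) For each $|X|\le\frac12$, with probability at least $0.9$ a random array cannot resolve $c\delta_*$ at $X$.*

*(b) If $s=1$, any array of at most $30N$ electrodes in $|x|\le3$ cannot resolve $c\delta_*$ on at least 90% of the disk $|X|\le\frac12$.*

*(c) For every $s$ and $|X|\le\frac12$, any such array cannot resolve $c\sigma/\sqrt N$ at $X$.*

*Proof.* Fix a smooth profile $a_0$ that vanishes for $r\le\frac14$ and equals $\frac32$ for $r\ge\frac12$. Write $A_Y=a_0(|x-Y|)E_1(x-Y)$. For $\delta\le\frac18$, the function
$$
g(x)=[A_{X+\delta}(x)-A_X(x)]\,E_{-1}(x-X)
$$
vanishes for $|x-X|\le\frac18$ and satisfies $|g|+|\nabla g|\le C\delta$. Comparing $A_X$ with $A_{X+\delta}$ proves (c).

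For (a) and (b), put $\rho_j=|x_j-X|$ and $\delta=c_0\delta_*$. We compare $A_{X+\delta}$ with the rotor centered at $X$ whose profile is $a_0+\psi$. We will construct $\psi$ with derivatives of orders $0,\dots,s$ bounded by $\frac12$, so that (3) holds. It will satisfy $\psi(\rho_j)=g(x_j)$, which makes the two fields agree at $x_j$, except at a set of *bad* electrodes. At those, the fields will differ by at most $C\delta$.

*Construction for (a).* For each $j$, let $\rho_{(1)},\dots,\rho_{(s)}$ be the other radii nearest to $\rho_j$. Let $d_1\le\dots\le d_s$ be their distances from $\rho_j$, truncated at $1/16$. A missing neighbor is assigned the distance $1/16$. Define
$$
\psi_j(\rho)=\zeta\Big(\frac{|\rho-\rho_j|}{d_s}\Big)\prod_{l:\,d_l<d_s}\frac{\rho-\rho_{(l)}}{\rho_j-\rho_{(l)}}.
$$
This function equals one at $\rho_j$ and zero at every other radius. Its derivatives up to order $s$ are bounded by $C/(d_1\cdots d_s)$. Each point belongs to at most $2s$ of the intervals $|\rho-\rho_j|<d_s$, since each interval contains fewer than $s$ other radii.

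Call $j$ bad if $d_1\cdots d_s<C_1\delta$, and let $\psi=\sum g(x_j)\psi_j$, summed over the electrodes that are not bad. For a large constant $C_1$, this $\psi$ has the required properties.

Seen from a given electrode, the distances to the other radii form a Poisson process of intensity at most $51N$. The $l$th arrival time of a unit Poisson process is at least its $l$th waiting time, which dominates a uniform variable. We can therefore arrange that $d_l\ge U_l/(51N)$, with independent uniform $U_l$. By the Mecke formula [19] and (8), the expected number of bad electrodes is at most $CNF(CN^s\delta)\le Cm(\delta)$.

*Construction for (b).* Call $j$ bad if $|\rho_i-\rho_j|<C_1\delta|x_i-x_j|$ for some $i$. This places $X$ within $4C_1\delta$ of the perpendicular bisector of $x_i$ and $x_j$. For uniformly distributed $X$, the expected number of bad electrodes is thus at most $C\min(N,N^2\delta)=Cm(\delta)$.

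On the other electrodes, the map $\rho_j\mapsto g(x_j)$ has Lipschitz constant at most $C/C_1$. Extend its real and imaginary parts to the line with the same constant, truncate them at $\pm C\delta$, and cut them off near $\rho=0$. For large $C_1$ and small $c_0$, this gives the required $\psi$.

*Conclusion.* If $\delta_*\ge\bar\sigma$, then $m(\delta_*)=1$, and (8) gives $m(\delta)\le C\sqrt{c_0}$. For small $c_0$, Markov's inequality shows that there is no bad electrode with probability at least $0.9$.

If $\delta_*<\bar\sigma$, then $m(\delta)\delta^2\le c_0^2\bar\sigma^2\le4c_0^2\sigma^2$. The left side of (6) then has expectation at most $Cc_0^2\sigma^2$, and Markov's inequality applies again. ∎

### C. Multiple and moving rotors

We now drop the assumption that an approximate position is known. Let $A$ be any $\Lambda$-Lipschitz field with $|A|\le\kappa$. Suppose that it contains rotors $(X_n,q_n)$ in the following sense:

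- On each annulus $\frac12\le|x-X_n|\le4$, the field is within $\varepsilon/2$ of a rotor (1) whose profile obeys (3) with $s=1$.
- Every zero of $A$ is within $\frac12$ of some $X_n$.

The number of rotors is unknown, their profiles may differ, and the field between them is otherwise arbitrary. We assume that $|Z_j-A(x_j)|\le\varepsilon/2$. This now includes the noise, which for $n_e$ electrodes is at most $\sigma\sqrt{\log(n_e/\alpha)}$ with probability at least $1-\alpha$.

We scan a disk $\mathcal D$ of radius $D\ge1$, using a random array that covers its 2-neighborhood. Given $\delta\le1$, put $b=\delta/(1000L)$. Let $Y$ range over the points in $\mathcal D$ of a lattice of spacing $b/2$. We *accept* $(Y,p)$ if all electrodes with radii in $[1,\frac32]$ satisfy
$$
|Z_j|\ge\tfrac34,\qquad|B_i-B_j|\le\Lambda|\rho_i-\rho_j|+\delta/100. \tag{13}
$$

**Theorem 3 (detection).** *Fix the pattern, and suppose that $\varepsilon\le\delta/1000$ and*
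$$
N\ge C\big(\Lambda z+\sqrt{\Lambda z/\delta}\big),\qquad z=\log\frac{2D\Lambda}{\alpha\delta},
$$
*where $C$ depends only on $\kappa$. With probability at least $1-\alpha$, every rotor centered in $\mathcal D$ is within $\delta$ of an accepted trial of the same chirality. Conversely, every accepted trial is within $\delta$ of a rotor of the same chirality.*

*Proof.* In this proof, constants depend only on $\kappa$. Each rotor centered in $\mathcal D$ has a lattice point within distance $b$. At that point, Lemma 1(i) gives $|B_j-a(\rho_j)|\le Lb+\varepsilon\le\delta/500$, so (13) holds.

Now fix a trial that is not within $\delta$ of a rotor of its chirality. We bound the probability that it is accepted.

*Case 1: some rotor is within distance 2 of $Y$.* For that rotor, $\Delta>\delta$. Let $I=\{\frac14\le|\varphi|\le\frac12\}$. Lemma 1(iii) gives $|B(\rho,\varphi)-B(\rho,-\varphi)|\ge\delta/20$ for $\varphi\in I$. By the triangle inequality, for each $\varphi'\in I$, at least half of the angles $\varphi\in I$ satisfy $|B(\rho,\varphi)-B(\rho,\varphi')|\ge\delta/40$.

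Divide the annulus into rings of width $b'=\min(b,1/N)$. With probability at least $c(Nb')^2$, a given ring contains exactly two electrodes with angles in $I$, and these angles satisfy the last inequality at the inner radius of the ring. In that event
$$
|B_i-B_j|\ge\delta/40-2Lb-2\varepsilon>\Lambda b+\delta/100,
$$
so (13) fails. The rings are independent, so the probability of acceptance is at most $\exp[-c\min(N,N^2\delta/\Lambda)]$.

*Case 2: no rotor is within distance 2 of $Y$.* Then $A$ has no zero within $\frac32$ of $Y$. Hence $B=AE_{-p}(x-Y)$ has winding number $-p\neq0$ on every circle of the annulus. For each $\varphi$ there is therefore a $\varphi'$ with $\operatorname{Re}[B(\rho,\varphi')\overline{B(\rho,\varphi)}]\le0$, which implies
$$
|B(\rho,\varphi')-B(\rho,\varphi)|\ge|B(\rho,\varphi)|.
$$
Also, $|\nabla B|\le L$ on the annulus.

Use rings of width $1/N\le1/(100L)$. With probability at least $c/\Lambda$, a ring contains exactly two electrodes, and the angle of the second is within $1/(100L)$ of the angle $\varphi'$ associated with the first. Then either the first has $|Z_j|<\frac34$, or $|B_i-B_j|>\frac12$. In both cases (13) fails. The probability of acceptance is at most $e^{-cN/\Lambda}$.

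A union bound over the at most $C(D\Lambda/\delta)^2$ trials completes the proof. ∎

On a dense, noisy array of either type, the test can be applied to virtual electrodes. These are Poisson points, each assigned the average of the real data within a small fixed distance $r_0$. Averaging adds a bias of at most $\Lambda r_0$ and reduces the noise to order $\sigma/(r_0\sqrt N)$. Any noise level can thus be handled once $N$ is large enough. Each accepted point can then serve as the center of $\Omega$ in Theorem 1. Since these points belong to a fixed finite set, a union bound accounts for their dependence on the data.

Theorem 1 also applies to motion. Suppose that the waveform $U$ is Lipschitz and that its center moves with speed at most $v$. Freezing the center during a window with $vM\le\frac14$ adds at most $C_UvM$ to $\varepsilon$, where $C_U$ depends on $U$. For $M\ge\eta^2$, on either array,
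$$
|\hat X-X(t)|\le C\Big[\frac{\eta}{\sqrt{NM}}+C_UvM+\Big(\frac{\log N}N\Big)^s+\varepsilon_0\Big],
$$
where $\varepsilon_0$ bounds the remaining deviations. If a window of length $M\approx(\eta^2/Nv^2)^{1/3}$ is admissible, the first two terms are of order $(v\eta^2/N)^{1/3}$.

### D. Comparison with alternative approaches

Table I collects the rates. The first row limits every method, including those of Refs. [1,3–5], when it is required to work for all smooth fields. The other rows show what symmetry adds. Both exponents improve for every $s$. In particular, the noiseless exponent doubles, up to a logarithm, on the same square grid used for interpolation.

**Table I.** Order of the localization error for $\sigma\le1$ and $\varepsilon=0$.

| Setting | Noise contribution | Error without noise | Status |
|---|---|---|---|
| Smoothness only, any array | $(\sigma h)^{s/(s+1)}$ | $h^s$ | Lower bound |
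| Rotor, square grid | $\sigma h$ | $h^{2s}\log^s(1/h)$ | Attained; noise term optimal |
| Rotor, random array | $\sigma h+(\sigma h^{s+1})^{2/3}$, up to logarithms in the second term | $h^{2s+2}\log^{1-s}(1/h)$ | $\delta_*$ is attained and optimal |

For Lipschitz profiles, the noiseless error is $h$ at best without symmetry. With symmetry it is at most of order $h^2\log(1/h)$ on a grid and $h^4$ on a random array. By Theorem 2(b), no electrode layout improves on $h^4$ at typical rotor positions. The $O(\sqrt h)$ guarantee of Ref. [7] concerns a different class of fields, which have no such symmetry.

Theorem 3 changes the sampling requirement as well. A spacing proportional to the wavelength [9] corresponds to $N\sim(R/\lambda)^2$. For sufficiently accurate data and fixed $D$ and $\alpha$, Theorem 3 locates every rotor to a fixed fraction of a wavelength with $N\sim(R/\lambda)\log(R/\lambda)$. In physical units the spacing is
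$$
h\sim\sqrt{\lambda R/\log(R/\lambda)},
$$
which exceeds $\lambda$ by an unbounded factor as $R/\lambda$ grows.

## V. Discussion

The improvement depends on approximate rotational symmetry, and it stops once $\varepsilon$ dominates the error. This limitation is inherent in model (2), since displacing a rotor by $c\varepsilon$ changes the data by less than $\varepsilon$. The method of Ref. [1] needs no such symmetry and also follows short-lived PSs during pair creation and annihilation. Our results do not cover those events.

Our constants are large and have not been optimized, and we report no numerical tests. In particular, we make no claim about the $8\times8$ benchmark of Ref. [1], which has only about five electrodes per PS. The gain in Theorem 3 requires rotors that control regions many wavelengths across.

On the other hand, the algorithm never identifies a wavefront or an action potential. Convolution with a radially symmetric kernel preserves the form (1), so the results apply to idealized unipolar electrograms whose profiles satisfy (3). They also apply to waves anchored to a circular obstacle of radius less than $R/2$. A known uniform anisotropy can be removed by rescaling the coordinates of a random array.

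Optimality in Theorem 2 refers to the worst profile for a given array, which is the sense in which Theorem 1 holds. A method that knows the governing equations [6] works with a smaller class of profiles and may do better. We have not determined the optimal noiseless rate on a square grid.

## VI. Conclusions

A nearly rigid rotor can be located far more precisely than a general zero of a smooth field. Comparing nearly equidistant electrodes eliminates the unknown wave shape and makes the noise error proportional to $N^{-1/2}$. On square grids it doubles the noiseless convergence exponent, up to a logarithm. On random arrays it attains the optimal error $\delta_*$ at every noise level up to the signal amplitude. The same comparison detects multiple rotors without false positives, and for large spirals it does not require the array to resolve the wavelength.

## Appendix: Stencil counts

### Proof of Lemma 2

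Divide $1\le\rho\le\frac32$ into $\lfloor N/2\rfloor$ rings of width $1/N$. In each ring, consider the cell $\frac14\le\varphi\le\frac14+\gamma$ and its mirror image. Each cell contains between $\gamma$ and $3\gamma/2$ electrodes on average. With probability at least $c$, the first cell contains exactly one electrode, located in the inner half of the ring, and the mirror cell contains exactly $s$.

Conditioned on this event, the scaled gaps $2Nt_l$ have joint density at least $c$ on $(0,1)^s$. They satisfy (4) whenever $2Nt_l=2^{l-s}\tau_l$, where
$$
0<\tau_1<\dots<\tau_s<1,\qquad \prod_l\tau_l\le\gamma N^s\delta.
$$
This set of scaled gaps has volume $2^{-s(s-1)/2}F(\gamma N^s\delta)/s!$, which is at least $cF(N^s\delta)$ by (8). Each ring thus contains a stencil with probability at least $cF(N^s\delta)$, independently of the other rings. The binomial Chernoff bound proves the lemma. ∎

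### Proof of Lemma 3

Write $\mathrm e(x)=e^{2\pi ix}$ and $K=\sqrt N$. We use a standard bound for quadratic exponential sums [20]. Let $\phi$ be a fixed smooth function of compact support. Let $t=P/Q+\beta$, with $P,Q$ coprime, $1\le Q\le K$, and $|\beta|\le1/(QK)$. Then, uniformly in real $x_0$ and $y_0$,
$$
\Big|\sum_n\phi(n/K-x_0)\,\mathrm e(tn^2+y_0n)\Big|\le\frac{CK}{\sqrt{Q(1+K^2|\beta|)}}. \tag{A1}
$$
To verify this, expand $\mathrm e(Pn^2/Q)$ in a finite Fourier series. Its coefficients are normalized Gauss sums, of modulus at most $\sqrt{2/Q}$. Poisson summation then produces oscillatory integrals with frequencies spaced by $1/Q$. Only boundedly many lie near the stationary range, and van der Corput's estimate bounds each of them by $CK(1+K^2|\beta|)^{-1/2}$. After two integrations by parts, the others sum to at most $CK(Q/K)^2$. This obeys the same bound, since $K^2|\beta|\le K/Q$.

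**Radial distribution.** Let $x^\pm$ be the points with $(\rho,\varphi)=(\frac54,\pm\frac38)$. Define the windows
$$
\Phi^\pm(x)=\zeta\big(4|\mathrm{Re}(x-x^\pm)|/\gamma\big)\,\zeta\big(4|\mathrm{Im}(x-x^\pm)|/\gamma\big),
$$
using the coordinates of the grid. Electrodes taken from the two supports automatically satisfy the angular conditions for a stencil, and their radii lie in $[1,\frac32]$.

For either window $\Phi$ and a width $W>0$, put
$$
g(y)=\frac1{NW}\sum_j\Phi(x_j)\,\mathbf 1\{y\le\rho_j^2<y+W\},\qquad g_0(y)=\frac12\int_0^{2\pi}\Phi(Y+\sqrt y\,e^{i\varphi})\,d\varphi.
$$
The function $g_0$ is smooth and compactly supported, uniformly in $Y$ and the axis. For both windows it is at least a constant $c_1>0$ on a fixed interval $I$ about $25/16$.

The Fourier transform of $g$ is $\Theta(\tau)k(W\tau)$, where
$$
\Theta(\tau)=\frac1N\sum_j\Phi(x_j)\,\mathrm e(\tau\rho_j^2),\qquad k(u)=\int_0^1\mathrm e(-uv)\,dv.
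$$
Note that $|k(u)|\le\min(1,1/|u|)$ and $|k(u)-1|\le\pi|u|$. The sum $\Theta$ factors into two sums of the form (A1), with $t=\tau/N$. By Dirichlet's approximation theorem, each $t$ lies in one of the arcs allowed in (A1). On that arc,
$$
|\Theta(\tau)|\le\frac{C}{Q\,(1+|\tau-NP/Q|)}.
$$

We estimate three contributions to $\|g-g_0\|_2^2$, with a cutoff $\tau_0\ge1$.

- For $|\tau|\le\tau_0$, comparison with a Riemann sum gives $|\Theta(\tau)-\hat g_0(\tau)|\le C\tau_0h$. This range contributes at most $C\tau_0^3(h^2+W^2)$.
- For $|\tau|>\tau_0$, the arc with $P=0$ and the tail of $\hat g_0$ contribute at most $C/\tau_0$.
- Each arc with $P\ne0$ contributes at most $C/Q^2$ to $\int|\Theta|^2$. For a given $Q$, at most $4QH/N$ such arcs meet $|\tau|\le H$. Their total over that range is therefore at most $CH(\log N)/N$. Summing over $H=2^i/W$ with weights $C4^{-i}$, which bound $|k|^2$, gives $C(\log N)/(NW)$.

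By Plancherel's theorem,
$$
\|g-g_0\|_2^2\le C\Big[\tau_0^3(h^2+W^2)+\frac1{\tau_0}+\frac{\log N}{NW}\Big].
$$
Choose $\tau_0$ large, then $W=C_2(\log N)/N$ with $C_2$ large, and finally $N$ large. The right side can be made smaller than any prescribed constant.

**Assembling stencils.** By Chebyshev's inequality, a subset of $I$ of measure at least $|I|/2$ consists of points $y$ with
$$
g^+(y)\ge c_1/2,\qquad g^-(y+4^lW)\ge c_1/2\quad(l=1,\dots,s).
$$
For each such $y$, the $s+1$ corresponding bins contain at least $c_1NW/2$ electrodes each. Take $j$ from the first bin and $i_l$ from the bin starting at $y+4^lW$. Then $\rho_{i_l}^2-\rho_j^2$ lies between $(4^l-1)W$ and $(4^l+1)W$, so consecutive differences have ratio at least three.

Since $2\le\rho_{i_l}+\rho_j\le3$, it follows that $t_{l+1}\ge2t_l>0$ and $\prod_lt_l\le CW^s$. Thus (4) holds for $\delta\ge C(\log N/N)^s$.

We can select at least $c/W$ such points $y$ that are separated by more than $(4^s+1)W$. Their bins are disjoint, and each point supplies at least $c_1NW/2$ disjoint stencils. The total is at least $cN$. ∎
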